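\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\ch}{ch}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\title[Mullineux map and decomposition numbers]{Mullineux map and decomposition numbers: $0$-increasing partitions in every characteristic}
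\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $d,e>1$ be integers. Turek described the Mullineux image of a $d$-balanced $e$-regular partition, which amounts to locating the last non-zero entry in one column of a decomposition matrix. We determine the entire column, over every field, for the larger family of $0$-increasing partitions of Chuang, Miyachi and Tan. Each non-zero graded decomposition number in such a column is a power of $v$ times a product of Gaussian binomial coefficients. It is read off from the arm lengths of the hooks of size divisible by $e$ and does not depend on the characteristic. For a $d$-balanced partition, the column is multiplicity-free and is supported exactly on the partitions in its block with the same $d$-runner matrix. This extends a theorem of Hemmer and Turek to all $d$ and $e$. We also answer the question of Chuang, Miyachi and Tan whether James's conjecture holds for generic partitions.
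\end{abstract}
\maketitle

\section{Introduction}\label{se:intro}

Fix an integer $e>1$, a field $\F$ and an element $\xi\in\F^\times$ of quantum characteristic $e$. For partitions $\lambda$ and $\mu$ of the same size, let
\[
d^{\F}_{\mu\lambda}=[\Delta(\mu'):L(\lambda')]
\]
be the decomposition number of the $\xi$-Schur algebra. If $\lambda$ is $e$-regular, it equals the decomposition number $[S^\mu:D^\lambda]$ of the Hecke algebra, which for $\xi=1$ is the group algebra of a symmetric group in characteristic $e$. We write $G(\lambda)=\sum_\mu d_{\mu\lambda}(v)\mu$ for the canonical basis of the Fock space, so that $d^{\C}_{\mu\lambda}=d_{\mu\lambda}(1)$.

For $e$-regular $\lambda$, the last non-zero entry of column $\lambda$ lies in row $m_e(\lambda)'$, where $m_e$ is the Mullineux map. Turek \cite[Theorem~1.3]{Tu} identified this row when $\lambda$ is \textit{$d$-balanced}, meaning that $d$ divides the arm length of each $e$-divisible hook of $\lambda$ (each hook of size divisible by $e$). In this paper we find all entries of the column, for a larger family of partitions.

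We call the integers $\mu_k-k$, for $k\geq 1$, the \textit{beads} of $\mu$, and all other integers its \textit{gaps}. A \textit{runner} is a residue class modulo $e$. The $e$-divisible hooks of $\mu$ correspond to the pairs $(f,b)$ of a gap $f$ and a bead $b>f$ on one runner, and $\arm(f,b)$ is the number of gaps strictly between $f$ and $b$. From now on, \textit{hook} means $e$-divisible hook. For $x<y$ on one runner, we define the \textit{chain}
\[
(x,y]_e=\{x+e,x+2e,\dots,y\}.
\]
A partition of $e$-weight $w$ is turned into its $e$-core by $w$ \textit{moves}, each taking a bead from some position $p$ to $p-e$. The starting positions $p_1\leq\dots\leq p_w$ do not depend on the order of the moves, and we call them \textit{active}. A position is active exactly when it lies in $(f,b]_e$ for some hook $(f,b)$.

\begin{definition}[\cite{CMT}]\label{de:increasing}
Let $g_\mu(p)$ be the number of gaps of $\mu$ among $p-e+1,\dots,p$. The \textit{arm sequence} of $\mu$ is $z(\mu)=(g_\mu(p_1),\dots,g_\mu(p_w))$. We say that $\mu$ is \textit{$0$-increasing} if $z(\mu)$ is weakly increasing.
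\end{definition}

Every $d$-balanced partition with $d>1$ is $0$-increasing; this was observed in \cite{HT2} and is reproved in Lemma~\ref{le:basic}. In the next definition, $\qb{c}{r}$ is the Gaussian binomial coefficient that is invariant under $v\mapsto v^{-1}$. It is zero unless $0\leq r\leq c$.

\begin{definition}\label{de:admissible}
Let $\mu$ have $e$-weight $w$ and let $z\in\Z^w$ be weakly increasing. Give the move at $p_k$ the \textit{label} $z_k$. For an active position $p$, let $z^{\min}(p)$, $z^{\max}(p)$ and $z^{\mathrm{av}}(p)$ be the least, greatest and average label at $p$. Let $c(p)$ be the number of moves at $p$, and $c^{\max}(p)$ the number of those with label $z^{\max}(p)$. We say that $\mu$ is \textit{$z$-admissible} if every hook $(f,b)$ of $\mu$ satisfies
\[
-1+\sum_{p\in(f,b]_e}z^{\max}(p)\;\leq\;\arm(f,b)\;\leq\sum_{p\in(f,b]_e}z^{\min}(p).
\]
In that case we put
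\[
n(\mu,z)=\sum_{\text{hooks }(f,b)}\Big(\sum_{p\in(f,b]_e}z^{\mathrm{av}}(p)-\arm(f,b)\Big),\qquad
P_{\mu,z}(v)=v^{n(\mu,z)}\prod_{p\text{ active}}\qb{c(p)}{c^{\max}(p)}.
\]
Otherwise we put $P_{\mu,z}(v)=0$.
\end{definition}

A \textit{block} is the set of partitions with a given $e$-core and $e$-weight. Decomposition numbers vanish between different blocks, so our main theorem describes whole columns.

\begin{theorem}\label{th:main}
Let $\lambda$ be a $0$-increasing partition and $\mu$ be a partition in the same block. Then
\begin{enumerate}
\item $d_{\mu\lambda}(v)=P_{\mu,z(\lambda)}(v)$;
\item $d^{\F}_{\mu\lambda}=P_{\mu,z(\lambda)}(1)$ for every choice of $\F$ and $\xi$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{re:graded}
For $e$-regular $\lambda$, it follows that $P_{\mu,z(\lambda)}(v)$ is the graded decomposition number of the Hecke algebra over any field. Indeed, the graded adjustment matrix is unitriangular and its entries have non-negative coefficients \cite[Theorem~5.17]{BK}, so a column that is trivial at $v=1$ is trivial.
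\end{remark}

Reading off the entry of highest degree gives the Mullineux map.

\begin{corollary}\label{co:Mullineux}
Let $\lambda$ be $e$-regular and $0$-increasing, and let $z=z(\lambda)$. Then $m_e(\lambda)'$ is the unique partition in the block of $\lambda$ in which moves at the same position have the same label and every hook satisfies
\[
\arm(f,b)=-1+\sum_{p\in(f,b]_e}z^{\min}(p).
\]
Equivalently, $z(m_e(\lambda))=(e-z_w,\dots,e-z_1)$.
\end{corollary}

For balanced partitions the answer is simpler. Following \cite{Tu}, the \textit{$d$-runner matrix} $\mathcal R_d(\mu)$ has, for $1\leq x\leq d-1$ and $y\in\Z/e\Z$, the entry
\[
\mathcal R_d(\mu)_{x,y}=\#\{k:\mu_k\equiv x \bmod d,\ \ \mu_k-k\equiv y\bmod e\}.
\]
Among the partitions with $e$-core $\gamma$ and $d$-runner matrix $\mathcal R$, those of least $e$-weight form the set $\mathcal E_{\mathcal R}(\gamma)$. Let $n_d(\mu)$ be the number of hooks of $\mu$ with arm length congruent to $-1$ modulo $d$.

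\begin{theorem}\label{th:balanced}
Let $d,e>1$ and let $\lambda$ be a $d$-balanced partition with $e$-core $\gamma$ and $d$-runner matrix $\mathcal R$. Then
\[
G(\lambda)=\sum_{\mu\in\mathcal E_{\mathcal R}(\gamma)}v^{n_d(\mu)}\mu .
\]
Over every field, $d^{\F}_{\mu\lambda}$ is $1$ if $\mu\in\mathcal E_{\mathcal R}(\gamma)$ and $0$ otherwise.
\end{theorem}

If $\lambda$ is $e$-regular of $e$-weight $w$, then $m_e(\lambda)'$ has coefficient $v^w$ in $G(\lambda)$. So it lies in $\mathcal E_{\mathcal R}(\gamma)$ and all its $w$ hooks have arm length congruent to $-1$ modulo $d$. Thus the main assertion of \cite[Theorem~1.3]{Tu} is recovered from a single term of Theorem~\ref{th:balanced}.

\begin{example}\label{ex:intro}
\begin{enumerate}
\item Let $e=5$ and $\lambda=(6,4,2)$, the running example of \cite{Tu}. It is $3$-balanced, $z(\lambda)=(3,3)$, and
\[
G(\lambda)=(6,4,2)+v(6,3,2,1)+v(5,4,3)+v^2(5,3^2,1).
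\]
\item Let $e=3$ and $\lambda=(6,3,2,1)$. Its moves start at $-1,1,2,5$ and $z(\lambda)=(1,1,2,2)$, so $\lambda$ is $0$-increasing but not $d$-balanced for any $d>1$. The moves of $\mu=(5,3,2,1^2)$ start at $-2,1,1,4$. Its hooks $(-2,1)$, $(-5,1)$, $(-2,4)$ and $(-5,4)$ have arm lengths $1,2,3$ and $4$. So $\mu$ is admissible, and each hook contributes $\frac12$ to $n(\mu,z(\lambda))$. Hence $d_{\mu\lambda}(v)=v^2\qb21=v+v^3$, and $[S^\mu:D^\lambda]=2$ for $S_{12}$ in characteristic $3$.
\end{enumerate}
\end{example}

We make no claim about columns that are not $0$-increasing, and these can depend on the field. For $e=2$ the partition $(5)$ has arm sequence $(2,1)$, and $[S^{(3,1^2)}:D^{(5)}]$ is $1$ over $\C$ but $2$ in characteristic $2$.

\subsection*{Background}

The Mullineux map describes twisting by the sign, by theorems of Ford and Kleshchev \cite{FK} for symmetric groups and of Brundan \cite{Br} for Hecke algebras. The sets $\mathcal E_{\mathcal R}(\gamma)$ were introduced in \cite{Tu} to refine the sums of columns found by Giannelli and Wildon \cite{GW}. Hemmer and Turek \cite[Theorem~1.1]{HT1} then proved the ungraded part of Theorem~\ref{th:balanced} for $d=2$ and symmetric groups in odd characteristic $p=e$, using Foulkes modules. They also deduced it for the corresponding Hecke algebras in characteristic $0$. They report that the case $d>2$ and the extension to Hecke algebras are the subject of ongoing work of Gustavsson, Law, Putignano, Speyer and Turek.

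Arm sequences are due to Chuang, Miyachi and Tan \cite{CMT}. They computed $G(\lambda)$ when $\lambda$ is \textit{$4$-increasing}, that is, when each entry of $z(\lambda)$ exceeds the previous one by at least $4$. Their formula is expressed through parallelotopes and all its non-zero coefficients are powers of $v$. Theorem~\ref{th:main}(i) extends it. Although James's conjecture is false in general \cite{Wi}, they ask whether it holds for their generic partitions, which are $10$-increasing. Theorem~\ref{th:main}(ii) shows that it does, even without a bound on the characteristic. The formula for $z(m_e(\lambda))$ in Corollary~\ref{co:Mullineux} should not be regarded as new: it also follows from the invariance of $0$-increasing arm sequences under crystal reflections \cite{CMT} and Paget's description of $m_e$ on RoCK blocks \cite{Pa}.

By \cite{CMT}, the $0$-increasing partitions in a block of $e$-weight $w$ correspond to the weakly increasing sequences in $\{0,\dots,e-1\}^w$. So Theorem~\ref{th:main} gives $\binom{w+e-1}{w}$ columns in every block of the Schur algebra, and $\binom{w+e-2}{w}$ columns in every block of the Hecke algebra. In comparison, the theorem of Hemmer and Turek gives $\binom{w+(e-3)/2}{w}$ columns when $e$ is an odd prime \cite{HT2}. These counts are not used below.

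\subsection*{Outline}

Section~\ref{se:pre} collects notation and known results. In Section~\ref{se:frames} we show that, for a $0$-increasing $\lambda$, all $z(\lambda)$-admissible partitions in its block lie in a strip of width one along the boundary of a single $e$-core. We call this boundary a frame. In Section~\ref{se:canonical} we shrink the frame one residue at a time. This gives a recursion which proves Theorem~\ref{th:main}(i) and Corollary~\ref{co:Mullineux}. The recursion shows that the adjustment matrix can only lower arm sequences. Since the Mullineux map reverses this order, we obtain Theorem~\ref{th:main}(ii) in Section~\ref{se:positive}. Theorem~\ref{th:balanced} is proved in Section~\ref{se:balanced}.

\section{Preliminaries}\label{se:pre}

\subsection{The abacus}

See \cite[Section~2.7]{JK} for the standard facts used here. The words `before' and `after' refer to the usual order on $\Z$. The \textit{emptiness} $h_\mu(p)$ is the number of gaps of $\mu$ that are at most $p$. It is $0$ for $p\ll0$ and exceeds $p+1$ by the number of beads after $p$. We have
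\[
g_\mu(p)=h_\mu(p)-h_\mu(p-e),\qquad \arm(f,b)=h_\mu(b)-h_\mu(f)=\sum_{p\in(f,b]_e}g_\mu(p).
\]
The \textit{content} of the node in row $r$ and column $s$ is $s-r$, and an \textit{$i$-node} is a node whose content is congruent to $i$ modulo $e$. Adding a node of content $p$ moves a bead from $p-1$ to $p$. This raises $h_\mu(p-1)$ by one, to the column number of the new node, and changes no other value of $h_\mu$. Two partitions lie in the same block if and only if they have the same number of $i$-nodes for each $i$. A partition of $e$-weight $w$ has exactly $w$ hooks.

Suppose that the runner of $p$ has $X$ gaps before $p$, and $Y$ beads from $p$ on. Then $c(p)=\min(X,Y)$, and $X-c(p)$ is the number of gaps before $p$ on this runner in the $e$-core $\gamma$. Put
\[
S_\mu(p)=\sum_{t\geq1}h_\mu(p-te),\qquad \Psi_\mu(p)=\#\{k:p_k\leq p\}.
\]
Since $S_\mu(p)-S_\mu(p-1)=X$, we get
\begin{equation}\label{eq:Psi}
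\Psi_\mu(p)=S_\mu(p)-S_\gamma(p).
\end{equation}
So for $\lambda$ and $\mu$ in one block, $\Delta=\Psi_\mu-\Psi_\lambda$ has finite support and
\begin{equation}\label{eq:Delta}
h_\mu(p)-h_\lambda(p)=\Delta(p+e)-\Delta(p).
\end{equation}

Given a weakly increasing $z\in\Z^w$, put $z_0=-\infty$, $z_{w+1}=\infty$ and
\[
z_\mu^-(p)=z_{\Psi_\mu(p)},\qquad z^+_\mu(p)=z_{\Psi_\mu(p)+1}.
\]
These are the labels of the last move at or before $p$ and of the first move after $p$.

The reflection $p\mapsto-1-p$ takes the beads and gaps of $\mu$ to the gaps and beads of $\mu'$. A move at $p$ corresponds to a move at $e-1-p$, and a hook of size $te$ and arm length $x$ corresponds to one of arm length $te-1-x$. Hence, for $z^*=(e-z_w,\dots,e-z_1)$, the partition $\mu$ is $z$-admissible if and only if $\mu'$ is $z^*$-admissible. Moreover,
\begin{equation}\label{eq:conjugate}
g_{\mu'}(e-2-p)=e-g_\mu(p),\qquad (z^*)^+_{\mu'}(e-2-p)=e-z^-_\mu(p).
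\end{equation}

\begin{lemma}\label{le:basic}
Let $\mu$ be a partition and $d>1$ be an integer.
\begin{enumerate}
\item If $\mu$ is $0$-increasing, $p$ is active and $p'\geq p$, then $g_\mu(p')\geq g_\mu(p)$.
\item A function on the active positions, with values in an abelian group, is zero if its sum over $(f,b]_e$ vanishes for every hook $(f,b)$.
\item The partition $\mu$ is $d$-balanced if and only if $d$ divides all entries of $z(\mu)$. In that case it is $0$-increasing.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $g_\mu$ changes by at most one at each step. It drops at $p$ only if $p$ is a bead and $p-e$ is a gap, and then $p$ is active. So if $p<p'$ and $g_\mu(p')<g_\mu(p)$, some active position after $p$ has value $g_\mu(p)-1$. This proves (i). It also shows that $\mu$ is $0$-increasing whenever no two entries of $z(\mu)$ differ by exactly one.

For (ii), let $f$ be the first gap and $b$ the last bead on a runner, and let $p\in(f,b]_e$. If $p$ is a bead, the sum over $(f,p]_e$ vanishes by assumption. If $p$ is a gap, it is the difference of the sums over $(f,b]_e$ and $(p,b]_e$, so it vanishes again. This proves (ii). Applying (ii) to $g_\mu$ modulo $d$ completes the proof of (iii).
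\end{proof}

\begin{lemma}\label{le:singular}
Let $\lambda$ be $0$-increasing and let $k$ be the number of zeros in $z(\lambda)$. Then $\lambda$ is obtained from an $e$-regular $0$-increasing partition $\lambda^\circ$ by adding $ke$ parts equal to $1$.
\end{lemma}

\begin{proof}
Let $f$ be the first gap of $\lambda$. Take $l$ maximal such that $\lambda$ has at least $le$ parts equal to $1$, and let $\lambda^\circ$ be obtained by deleting $le$ of them. This performs $l$ moves, at $f+e,\dots,f+le$, where $g_\lambda$ vanishes. The first gap of $\lambda^\circ$ is $f^\circ=f+le$. The remaining moves start at or after $f^\circ+e$, where $g_\lambda=g_{\lambda^\circ}$. So $\lambda^\circ$ is $0$-increasing.

The choice of $l$ gives $g_{\lambda^\circ}(f^\circ+e)\geq1$. Suppose that $g_{\lambda^\circ}(p)=0$ for some $p>f^\circ$. Then $p\geq f^\circ+e$ and the runner of $f^\circ$ has a bead after $f^\circ$, so $f^\circ+e$ is active. This contradicts Lemma~\ref{le:basic}(i). Hence $\lambda^\circ$ is $e$-regular, $z(\lambda^\circ)$ has no zeros, and $l=k$.
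\end{proof}

\subsection{The Fock space}

The Fock space has the set of partitions as a basis over $\mathbb Q(v)$, and it carries the action of the Chevalley generators $E_i,F_i$ of $U_v(\widehat{\mathfrak{sl}}_e)$. We use the following facts from \cite{LLT,LT}. The divided powers act by
\begin{equation}\label{eq:F}
F_i^{(a)}\nu=\sum_\mu v^{N(\nu,\mu)}\mu,
\end{equation}
where $\mu$ runs over the partitions obtained by adding $a$ addable $i$-nodes to $\nu$. Each added node contributes to $N(\nu,\mu)$ the number of addable $i$-nodes of $\mu$ of greater content, minus the number of removable $i$-nodes of $\nu$ of greater content. If $\mu$ has no addable and exactly $a$ removable $i$-nodes, and $\nu$ is obtained by removing all of them, then $E_i^{(a)}\mu=\nu$ and $F_i^{(a)}\nu=\mu$.

The bar involution sends $v$ to $v^{-1}$, commutes with all $E_i^{(a)}$ and $F_i^{(a)}$, and fixes $(1^n)$ for every $n\geq0$. Let $\mathcal L$ be the $\Z[v]$-span of the partitions. The only bar-invariant element of $v\mathcal L$ is $0$, and $G(\lambda)$ is the unique bar-invariant element of $\lambda+v\mathcal L$. If $\lambda$ is $e$-regular of $e$-weight $w$, then by \cite[Theorem~7.2]{LLT}
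\begin{equation}\label{eq:top}
d_{m_e(\lambda)'\lambda}(v)=v^w.
\end{equation}

\subsection{Decomposition numbers}

Put $T(\lambda)=\sum_\mu d^{\F}_{\mu\lambda}\mu$ and $G_1(\lambda)=G(\lambda)|_{v=1}$. Characters are taken in a sufficiently large number of variables $x=(x_1,\dots,x_N)$. We need four standard results.

\begin{enumerate}[label=\textnormal{(F\arabic*)}]
\item Over $\C$ we have $T(\lambda)=G_1(\lambda)$ \cite{VV}. In general there are integers $\alpha_{\nu\lambda}\geq0$, forming the unitriangular adjustment matrix, such that $\ch L_{\C}(\nu')=\sum_\lambda\alpha_{\nu\lambda}\ch L_{\F}(\lambda')$; see \cite{Ja} and \cite[Chapter~6]{Ma}. Hence $T(\lambda)=\sum_\nu\alpha_{\nu\lambda}G_1(\nu)$.
\item At $v=1$, the vector $F_i^{(a)}T(\lambda)$ is a non-negative integral combination of vectors $T(\nu)$. Indeed, $T(\lambda)$ lists the Weyl multiplicities of the indecomposable tilting module of highest weight $\lambda$. Tensoring with the $a$th exterior power of the natural module preserves tilting modules \cite[Sections~3.3 and~4.2]{Do}. By Pieri's rule, doing so and projecting to the appropriate block realises $F_i^{(a)}$.
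\item If $\lambda$ is $e$-regular, then $d^{\F}_{\mu\lambda}=d^{\F}_{\mu'm_e(\lambda)}$, and $m_e$ depends only on $e$ \cite{Br,FK}.
\item If $\kappa$ is $e$-regular and $\pi$ is a partition, then
\[
\ch L_{\F}(\kappa'+e\pi)=\ch L_{\F}(\kappa')\cdot\chi^{\F}_\pi(x_1^e,\dots,x_N^e),
\]
where $\chi^{\F}_\pi$ is the character of the simple module of highest weight $\pi$ for the algebraic group $\mathrm{GL}_N$ over $\F$. This is Steinberg's tensor product theorem \cite[Section~3.2]{Do}.
\end{enumerate}

\section{Frames}\label{se:frames}

\begin{definition}\label{de:frame}
A \textit{frame} is a function $\theta:\Z\to\Z$ whose increments $\sigma(p)=\theta(p)-\theta(p-1)$ satisfy $0\leq\sigma(p)\leq\sigma(p+e)\leq1$, such that $\theta(p)=p+1$ for $p\gg0$ and $\theta$ is constantly $0$ or constantly $1$ for $p\ll0$. A partition $\mu$ \textit{fits} $\theta$ if $\theta-1\leq h_\mu\leq\theta$.
\end{definition}

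We call $p$ a \textit{$\theta$-bead} if $\sigma(p)=0$, and a \textit{$\theta$-gap} otherwise. Up to a shift, the $\theta$-beads are the beads of an $e$-core, and the \textit{size} of $\theta$ is the size of this core. Let $q_0<\dots<q_{e-1}$ be the first $\theta$-gaps on the $e$ runners, and put
\[
\zeta(p)=\theta(p)-\theta(p-e)=\#\{j:q_j\leq p\}.
\]
If $\mu$ fits $\theta$, then $p+1\leq h_\mu(p)\leq\theta(p)$ shows that $\mu$ has no bead after the last $\theta$-bead $q_{e-1}-e$.

\begin{definition}\label{de:framed}
Let $\mu$ have $e$-weight $w$ and let $z\in\Z^w$ be weakly increasing. The pair $(\mu,z)$ is \textit{framed by $\theta$} if $\mu$ fits $\theta$ and
\begin{equation}\label{eq:framed}
z^-_\mu(p)\leq\zeta(p)\leq z^+_\mu(p)\quad\text{for all }p.
\end{equation}
For a block $\B$, we say that $(\B,z)$ is framed by $\theta$ if $(\mu,z)$ is for some $\mu\in\B$.
\end{definition}

Since $\zeta$ is weakly increasing, \eqref{eq:framed} is equivalent to $\zeta(p_k-1)\leq z_k\leq\zeta(p_k)$ for all $k$. In words, a move at $q_j$ has label $j$ or $j+1$, and a move at any other position $p$ has label $\zeta(p)$.

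\begin{lemma}\label{le:existence}
If $\lambda$ is $0$-increasing, then $(\lambda,z(\lambda))$ is framed by some frame.
\end{lemma}

\begin{proof}
Write $h$ and $g$ for $h_\lambda$ and $g_\lambda$, and write $z^+$ for $z(\lambda)^+_\lambda$. Put $\chi(p)=h(p)-h(p-1)$. Define $\theta$ by the downward recursion
\[
\theta(p)=\max\{h(p),\ \theta(p+e)-z^+(p+e)\}.
\]
For $p\gg0$ this gives $\theta(p)=h(p)$, as $z^+(p+e)=\infty$. If $p+e$ is not active, then $z^+(p+e-1)=z^+(p+e)$, and so
\begin{equation}\label{eq:between}
\sigma(p)\text{ lies between }\chi(p)\text{ and }\sigma(p+e).
\end{equation}
Let $f$ be the first gap and $b$ the last bead on the runner of $p$. We prove the following by downward induction on $p$:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\theta(p-1)\leq h(p-1)+1$ and $0\leq\sigma(p)\leq\sigma(p+e)\leq1$;
\item if $p>b$, then $\sigma(p)=1$;
\item if $f\leq p\leq b$, then $\theta(p-1)=h(p)$.
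\end{enumerate}
They hold for $p\gg0$. In the inductive step we know that $h(p)\leq\theta(p)\leq h(p)+1$.

If $p>b$, then $\chi(p)=\sigma(p+e)=1$. So $\sigma(p)=1$ by \eqref{eq:between}, and (a) follows.

If $p=b$, then $h(p-1)=h(p)$ and $\sigma(p+e)=1$. Thus
\[
\theta(p+e-1)-z^+(p+e-1)\leq\theta(p)-1\leq h(p).
\]
Hence $\theta(p-1)=h(p)$, and (a) follows.

If $f\leq p<b$, then $p+e$ is active, so $z^+(p+e-1)=g(p+e)\leq z^+(p+e)$. By (c) for $p+e$, we get $\theta(p-1)=\max\{h(p-1),h(p+e)-g(p+e)\}=h(p)$. Moreover,
\[
0\leq\sigma(p)=\theta(p)-h(p)\leq\theta(p+e)-h(p+e)=\sigma(p+e),
\]
and (a) follows.

Finally, if $p<f$ and $p<b$, then $\chi(p)=0$ and $p+e$ is not active, so (a) follows from \eqref{eq:between}.

By (a), $\theta$ is a frame and $\lambda$ fits it. If $p$ is active, then (c) applies to $p$ and to $p-e$, and gives $\zeta(p-1)=g(p)$. This proves \eqref{eq:framed}.
\end{proof}

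For instance, in Example~\ref{ex:intro}(ii) this frame is the emptiness function of the $3$-core $(6,4,2^2,1^2)$.

Let $\mu$ fit $\theta$ and put $\epsilon=\theta-h_\mu$. On the runner of $q_j$, let $X_j$ be the number of gaps of $\mu$ before $q_j$, and let $Y_j$ be the number of beads of $\mu$ from $q_j$ on. A hook $(f,b)$ on this runner is \textit{crossing} if $f<q_j\leq b$, so there are $X_jY_j$ crossing hooks on it. Let $n_0(\mu)$ be the total number of non-crossing hooks with $\epsilon(b)-\epsilon(f)=1$, and put
\[
\omega(X,Y,r)=v^{r\max(X,Y)}\qb{\min(X,Y)}{r}.
\]

\begin{lemma}\label{le:weight}
Let $(\mu,z)$ be framed by $\theta$, and let $r_j$ be the number of moves at $q_j$ with label $j+1$. Then $\mu$ is $z$-admissible and
\[
P_{\mu,z}(v)=v^{n_0(\mu)}\prod_{j=0}^{e-1}\omega(X_j,Y_j,r_j).
\]
If $z(\mu)=z$, then all $r_j$ are zero and $P_{\mu,z}(v)=1$. Otherwise $P_{\mu,z}(v)\in v\Z[v]$.
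\end{lemma}

\begin{proof}
Consider the runner of $q_j$. A gap $f<q_j$ has $\epsilon(f)=\epsilon(f-1)-1$, so $\epsilon(f)=0$. Similarly, a bead $b\geq q_j$ has $\epsilon(b)=1$. Therefore, for every hook,
\[
\sum_{p\in(f,b]_e}\zeta(p)-\arm(f,b)=\epsilon(b)-\epsilon(f)\in\{0,1\},
\]
and the value is $1$ for a crossing hook. Each label at $p$ equals $\zeta(p)$, except that the labels at $q_j$ may be one less. So $\mu$ is admissible. A non-crossing hook contributes $\epsilon(b)-\epsilon(f)$ to $n(\mu,z)$, and a crossing hook contributes $r_j/\min(X_j,Y_j)$. The formula follows.

For $0\leq r\leq\min(X,Y)$, the lowest power of $v$ in $\omega(X,Y,r)$ has exponent $r(|X-Y|+r)$. So $P_{\mu,z}(v)\in v\Z[v]$ unless $n_0(\mu)$ and all $r_j$ are zero. In that case each active position carries only one label, and every arm length equals the corresponding sum of labels. Then $z(\mu)=z$ by Lemma~\ref{le:basic}(ii). Conversely, if $z(\mu)=z$, then $P_{\mu,z}(v)=1$ by definition, which forces all $r_j$ to be zero.
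\end{proof}

For the converse of Lemma~\ref{le:weight}, we first extend the admissibility inequalities from hooks to all chains.

\begin{lemma}\label{le:chain}
If $\mu$ is $z$-admissible and $x<y$ lie on one runner, then
\[
-1+\sum_{p\in(x,y]_e}z_\mu^-(p)\;\leq\; h_\mu(y)-h_\mu(x)\;\leq\;1+\sum_{p\in(x,y]_e}z^+_\mu(p).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:conjugate}, the left inequality is the right inequality for $\mu'$. To prove the right one, put
\[
D(x,y)=h_\mu(y)-h_\mu(x)-\sum_{p\in(x,y]_e}z^+_\mu(p),
\]
and let $\chi$ be the indicator function of the gaps. If $(x+1,y+1]_e$ contains no active position, then
\begin{equation}\label{eq:slide}
D(x+1,y+1)=D(x,y)+\chi(y+1)-\chi(x+1).
\end{equation}
Also, admissibility gives, for every hook $(f,b)$,
\begin{equation}\label{eq:hookD}
D(f-1,b-1)=\arm(f,b)+1-\sum_{p\in(f,b]_e}z^{\min}(p)\in\{0,1\}.
\end{equation}

Suppose that $D(x,y)\geq2$. Since $z_\mu^+(p)=\infty$ for $p\gg0$, we may choose $x$ maximal and then $y$ minimal. For each $p$ on their runner with $x<p<y$, the numbers $D(x,p)$ and $D(p,y)$ are at most $1$ and add up to $D(x,y)$. So both equal $1$.

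Let $f$ be the first gap and $b$ the last bead on the runner of $x+1$. If $x+1<f$, apply \eqref{eq:slide} to $x$ and $y'=\min(y,f-1)$. Here $x+1$ is a bead, and $y'+1$ is a gap if $y'<y$. So $D(x+1,y'+1)\geq2$, contrary to the choice of $x$. If $y+1>b$, apply \eqref{eq:slide} to $x'=\max(x,b-1)$ and $y$. In the same way we get $D(x'+1,y+1)\geq2$, again a contradiction.

Hence $f\leq x+1<y+1\leq b$. Let $f^*$ be $x+1$ if this is a gap, and $f$ otherwise. Let $b^*$ be $y+1$ if this is a bead, and $b$ otherwise. Then
\[
D(f^*-1,b^*-1)=D(f^*-1,x)+D(x,y)+D(y,b^*-1).
\]
Each of the two outer terms on the right is zero or of the form \eqref{eq:hookD}. So the left-hand side is at least $2$, which contradicts \eqref{eq:hookD}.
\end{proof}

\begin{proposition}\label{pr:compare}
Let $(\B,z)$ be framed by $\theta$. A partition $\mu\in\B$ is $z$-admissible if and only if $(\mu,z)$ is framed by $\theta$. Moreover, at most one partition in $\B$ has arm sequence $z$.
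\end{proposition}

\begin{proof}
One direction is Lemma~\ref{le:weight}. For the other, let $\mu\in\B$ be $z$-admissible. Take $\lambda\in\B$ with $(\lambda,z)$ framed by $\theta$, and put $\Delta=\Psi_\mu-\Psi_\lambda$.

Let $n\geq1$ and let $(x,y]_e$ be a maximal chain on which $\Delta\geq n$. By \eqref{eq:Delta},
\[
h_\mu(x)\geq h_\lambda(x)+1\geq\theta(x),\qquad h_\mu(y)\leq h_\lambda(y)-1\leq\theta(y)-1.
\]
On this chain we also have $z^-_\mu\geq z^+_\lambda\geq\zeta$. So Lemma~\ref{le:chain} gives
\begin{equation}\label{eq:squeeze}
\theta(y)-\theta(x)-1\geq h_\mu(y)-h_\mu(x)\geq-1+\sum_{p\in(x,y]_e}z^-_\mu(p)\geq\theta(y)-\theta(x)-1.
\end{equation}
Equality holds throughout. Thus $h_\mu(x)=\theta(x)$, $h_\mu(y)=\theta(y)-1$, and $z^-_\mu=\zeta$ on the chain.

Now let $(x,y]_e$ be a maximal chain on which $\Delta\leq-n$. Then $h_\mu(x)\leq\theta(x)-1$, $h_\mu(y)\geq\theta(y)$, and $z_\mu^+\leq z_\lambda^-\leq\zeta$ on the chain. The other inequality of Lemma~\ref{le:chain} turns all of these into equalities.

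By \eqref{eq:Delta}, each position at which $h_\mu$ and $h_\lambda$ differ is an end $x$ or $y$ of a chain of one of these two kinds. So $\mu$ fits $\theta$. We have shown \eqref{eq:framed} wherever $\Delta\neq0$, and elsewhere it is inherited from $\lambda$.

Finally, suppose that $z(\lambda)=z(\mu)=z$. Both partitions are $z$-admissible, so the argument above applies to them in either order. Lemma~\ref{le:basic}(i) gives $g_\mu\geq z_\mu^-$, which rules out equality in the middle of \eqref{eq:squeeze}. So $\Delta\leq0$. By symmetry $\Delta=0$, and $\lambda=\mu$ by \eqref{eq:Delta}.
\end{proof}

\section{The canonical basis}\label{se:canonical}

Put $V(\B,z)=\sum_{\mu\in\B}P_{\mu,z}(v)\mu$. We show that this vector is bar-invariant whenever $(\B,z)$ is framed. To compare different blocks, we first parametrise these vectors differently.

Fix a frame $\theta$. For $M=(M_0,\dots,M_{e-1})\in\Z^e$, put $r_j(\mu)=S_\mu(q_j)-M_j$ and
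\[
W(\B,M)=\sum_{\mu\in\B,\ \mu\text{ fits }\theta}v^{n_0(\mu)}\prod_{j=0}^{e-1}\omega\big(X_j,Y_j,r_j(\mu)\big)\,\mu .
\]

\begin{lemma}\label{le:M}
Let $\B$ have $e$-core $\gamma$ and $e$-weight $w$, and put $N_j=M_j-S_\gamma(q_j)$. If $W(\B,M)\neq0$, then $0\leq N_0\leq\dots\leq N_{e-1}=w$. Let $z\in\{0,\dots,e-1\}^w$ be the weakly increasing sequence having $N_j$ entries at most $j$, for each $j$. Then $(\B,z)$ is framed by $\theta$ and $W(\B,M)=V(\B,z)$. Every pair $(\B,z)$ framed by $\theta$ arises in this way.
\end{lemma}

\begin{proof}
By \eqref{eq:Psi}, $r_j(\mu)=\Psi_\mu(q_j)-N_j$. So a partition $\mu$ that fits $\theta$ has a non-zero coefficient exactly when
\[
\Psi_\mu(q_j-1)\leq N_j\leq\Psi_\mu(q_j)\quad\text{for all }j.
\]
No move starts at or after $q_{e-1}$, so these inequalities imply the claim about the $N_j$. They say that $p_k<q_j$ implies $z_k\leq j$, and that $z_k\leq j$ implies $p_k\leq q_j$. This is equivalent to \eqref{eq:framed}, and then $r_j(\mu)$ counts the moves at $q_j$ with label $j+1$. Now apply Lemma~\ref{le:weight} and Proposition~\ref{pr:compare}. For the last statement, the labels of a framed pair lie in $\{0,\dots,e-1\}$, so they determine a suitable $M$.
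\end{proof}

Assume now that $\theta$ has positive size. Let $u_0$ be the last $\theta$-bead such that $u_0-1$ is a $\theta$-gap. Let $i$ be its residue modulo $e$ and put $u_t=u_0+te$. We refer to the pair of positions $\{u_t-1,u_t\}$ as \textit{level $t$}.

Since $u_1-1$ is a $\theta$-gap, the choice of $u_0$ shows that there is no $\theta$-bead from $u_1-1$ on. So the first $\theta$-gap on runner $i$ is $u_1$. The first $\theta$-gap on runner $i-1$ is $u_\tau-1$ for some $\tau\leq0$. From now on, $j$ denotes the index with
\[
q_j=u_\tau-1 .
\]
For $t\leq0$ we have $\theta(u_t-1)=\theta(u_t)$. The value $\theta(u_t-2)$ is $\theta(u_t)-1$ if $t\geq\tau$, and $\theta(u_t)$ if $t<\tau$.

A level of a partition is \textit{full} if it has two beads, \textit{empty} if it has none, and \textit{mixed} otherwise. A mixed level has \textit{type $A$} if its bead is at $u_t-1$, and \textit{type $R$} if its bead is at $u_t$. These two types correspond to the addable and the removable $i$-nodes. \textit{Flipping} a mixed level means changing its type.

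Let $\mu$ fit $\theta$. All its levels $t\geq1$ are empty. For a level $t\leq0$, comparing $h_\mu$ with $\theta$ at $u_t-2$, $u_t-1$ and $u_t$ leaves only the following possibilities.
\[
\begin{array}{l|c|c}
\text{level}&\text{range of }t&(\epsilon(u_t-1),\epsilon(u_t))\\\hline
\text{free, type }A&\text{any}&(1,0)\\
\text{free, type }R&\text{any}&(0,0)\\
\text{fixed, type }R&t\geq\tau&(1,1)\\
\text{empty}&t\geq\tau&(1,0)\\
\text{full}&\text{any}&(1,1)\\
\text{full}&t<\tau&(0,0)
\end{array}
\]
The table defines \textit{free} and \textit{fixed} levels. Flipping free levels gives another partition that fits $\theta$, with the same free and fixed levels. A free level is \textit{early} if $t<\tau$, and \textit{late} otherwise. Note that $X_j$ is the number of early levels of type $R$. Let $\ell(\mu)$ be the number of late levels of type $R$. Let $I(\mu)$ be the number of pairs consisting of a free level of type $R$ before a level of type $A$, or of a level of type $A$ before a fixed level.

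\begin{lemma}\label{le:invariants}
Let $\mu\in\B$ fit $\theta$.
\begin{enumerate}
\item The integer $\delta=\max(X_j-Y_j,0)$ depends only on $\B$.
\item The integer $a=r_j(\mu)+\ell(\mu)$ equals the number of $i$-nodes of $\mu$, minus $M_j$, plus a constant depending only on $\theta$. We denote it by $a(\B,M)$.
\item The integer $n_0(\mu)-I(\mu)+X_jY_j$ is unchanged by flipping free levels.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $X_j-Y_j$ is unchanged by moves. By the table, $\ell(\mu)=\sum_{t=\tau}^0(1-\epsilon(u_t-1))$. So $a$ differs from $\sum_{t\leq0}h_\mu(u_t-1)-M_j$ by a constant, which gives (ii).

For (iii), note that flipping does not affect the hooks on runners other than $i-1$ and $i$. Runner $i$ has no crossing hooks, and runner $i-1$ has $X_jY_j$ of them. So, up to an unchanged term, $n_0(\mu)+X_jY_j$ counts all hooks on these two runners with $\epsilon(f)=0$ and $\epsilon(b)=1$. By the table, $I(\mu)$ of these hooks join two mixed levels. Each free level, whatever its type, forms one such hook with each later full level on which $\epsilon=1$. The remaining hooks involve no free level.
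\end{proof}

The next result is the recursion behind both parts of Theorem~\ref{th:main}. We write $\mathbf e_j$ for the $j$th standard basis vector.

\begin{proposition}\label{pr:recursion}
Let $\B$ contain a partition that fits $\theta$, and let $a=a(\B,M)$. If $a<0$, then $W(\B,M)=0$.
\begin{enumerate}
\item If $a=0$ and $W(\B,M)\neq0$, then the pair $(\B,z)$ of Lemma~\ref{le:M} is framed by a frame of smaller size.
\item If $a>0$, let $\B^-$ be the set of partitions with $a$ fewer $i$-nodes than those in $\B$, and the same number of nodes of every other residue. Then
\[
F_i^{(a)}W(\B^-,M)=\sum_{s=0}^{\delta}\qb{\delta}{s}W(\B,M+s\mathbf e_j).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
A partition occurring in $W(\B,M)$ has $r_j(\mu)\geq0$ and $\ell(\mu)\geq0$. So $a\geq0$, and $a=0$ forces $r_j(\mu)=\ell(\mu)=0$.

For (i), let $\theta'$ be obtained from $\theta$ by subtracting $1$ at the positions $u_t-1$ with $\tau\leq t\leq0$. This swaps runners $i-1$ and $i$ of the underlying core, so $\theta'$ is a frame of smaller size. Take $\mu$ occurring in $W(\B,M)$. Since $\ell(\mu)=0$, we have $\epsilon=1$ at all the changed positions, so $\mu$ fits $\theta'$. The function $\zeta$ changes in only two places. At $q_j$ it drops from $j+1$ to $j$, and there $z^-_\mu\leq j$ because $r_j(\mu)=0$. At $u_1-1$ it rises by one, and there $z^+_\mu=\infty$. So $(\mu,z)$ is framed by $\theta'$.

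For (ii), Lemma~\ref{le:invariants}(ii) shows that each $\nu$ occurring in $W(\B^-,M)$ has $r_j(\nu)=\ell(\nu)=0$. The operator $F_i^{(a)}$ flips $a$ levels of type $A$, and all such levels are free. So both sides of the identity are supported on partitions $\mu\in\B$ that fit $\theta$. Fix such a $\mu$ and write $X=X_j$, $Y=Y_j$ and $r=r_j(\mu)$, so that $\ell(\mu)=a-r$.

The partitions $\nu$ that can contribute to the coefficient of $\mu$ are those obtained by flipping all $a-r$ late levels of type $R$, and any $r$ of the $X$ early levels of type $R$. Each of them has $r_j(\nu)=0$, so its $j$th factor $\omega$ is $1$. Its other factors are the same as those of $\mu$. Indeed, flipping changes $S_\mu$ only on runner $i-1$, and on runner $i$ the factor $\omega$ has second argument $0$, so it does not depend on its first argument. Let $\Omega$ be the product of these common factors.

Call the $a$ flipped levels \textit{new}, and call the remaining $X-r$ free levels of type $R$ in $\mu$ \textit{old}. The old levels are all early. Let $A$ denote the levels of type $A$ in $\mu$. We write $[\mathcal U<\mathcal V]$ for the number of pairs of a level of kind $\mathcal U$ before a level of kind $\mathcal V$. By \eqref{eq:F} and the definition of $I$,
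\begin{align*}
N(\nu,\mu)&=[\text{new}<A]-[\text{new}<\text{old}]-[\text{new}<\text{fixed}],\\
I(\mu)-I(\nu)&=[\text{new}<A]-[\text{old}<\text{new}]-[\text{new}<\text{fixed}].
\end{align*}
For $\nu$, the numbers $X_j$ and $Y_j$ are $X-r$ and $Y+a-r$. So Lemma~\ref{le:invariants}(iii) gives
\[
n_0(\nu)+N(\nu,\mu)=n_0(\mu)+XY-(X-r)(Y+a-r)+[\text{old}<\text{new}]-[\text{new}<\text{old}].
\]
The late new levels contribute $(X-r)(a-r)$ to the last two terms. Summing the contribution of the early new levels over all choices gives the inversion formula for $\qb Xr$. Hence the coefficient of $\mu$ on the left-hand side is
\[
\Omega\,v^{n_0(\mu)}\,v^{rY}\qb{X}{r}.
\]
If $X\leq Y$, then $\delta=0$ and $v^{rY}\qb Xr=\omega(X,Y,r)$, as required. If $X>Y$, then $X=Y+\delta$, and the $v$-Vandermonde identity gives
\[
v^{rY}\qb{X}{r}=v^{rY}\sum_s v^{\delta(r-s)-Ys}\qb\delta s\qb{Y}{r-s}=\sum_s\qb\delta s\,\omega(X,Y,r-s).
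\]
Replacing $M$ by $M+s\mathbf e_j$ replaces $r$ by $r-s$, so this again matches the right-hand side.
\end{proof}

\begin{example}
Let $e=3$, let $\theta$ be the emptiness function of the core $(4,2^2,1^2)$, and let $M$ correspond to $\lambda=(4,2,1)$. Then $i=0$ and $j=a=\delta=1$. The recursion becomes
\[
F_0\,G(3,2,1)=G(4,2,1)+G(3,2,1^2).
\]
The two partitions on the right have arm sequences $(1,2)$ and $(1,1)$.
\end{example}

\begin{proposition}\label{pr:canonical}
If $(\B,z)$ is framed by some frame, then exactly one $\lambda\in\B$ has $z(\lambda)=z$, and $V(\B,z)=G(\lambda)$.
\end{proposition}

\begin{proof}
We first show that $V(\B,z)$ is bar-invariant, by induction on the size of the frame $\theta$. If the size is zero, then $\theta(p)$ is $\max(0,p+1)$ or $\max(1,p+1)$. A partition that fits $\theta$ then has no node of content $1$, so it is $(1^n)$ for some $n\geq0$. Both $\zeta$ and $g_{(1^n)}$ vanish at its active positions, so $V(\B,z)=(1^n)$, which is bar-invariant.

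If the size is positive, we show that every $W(\B,M)$ is bar-invariant, by a second induction on $a=a(\B,M)$. For $a\leq0$ this follows from Proposition~\ref{pr:recursion} and the first induction. For $a>0$, Proposition~\ref{pr:recursion}(ii) expresses $W(\B,M)$ through $F_i^{(a)}W(\B^-,M)$ and the vectors $W(\B,M+s\mathbf e_j)$ with $s\geq1$, with bar-invariant coefficients. For these vectors the value of $a$ is $0$ and $a-s$, respectively. This completes both inductions.

The vector $V(\B,z)$ is non-zero and bar-invariant, so it does not lie in $v\mathcal L$. By Lemma~\ref{le:weight} and Proposition~\ref{pr:compare}, exactly one $\lambda\in\B$ has $z(\lambda)=z$, and $V(\B,z)\in\lambda+v\mathcal L$. Therefore $V(\B,z)=G(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
Combine Lemma~\ref{le:existence} and Proposition~\ref{pr:canonical}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:Mullineux}]
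Let $\mu=m_e(\lambda)'$. By \eqref{eq:top}, $P_{\mu,z}(v)=v^w$. Gaussian binomial coefficients are invariant under $v\mapsto v^{-1}$, so $n(\mu,z)=w$. Each of the $w$ hooks contributes at most $1$ to $n(\mu,z)$, since $z^{\mathrm{av}}\leq z^{\max}$. So each contributes exactly $1$, which gives the stated conditions.

After conjugation, these conditions say that every hook of $\mu'$ has arm length equal to the corresponding sum of $z^*$-labels. By Lemma~\ref{le:basic}(ii), this is equivalent to $z(\mu')=z^*$. Uniqueness follows from Lemma~\ref{le:existence} and Proposition~\ref{pr:compare}.
\end{proof}

\section{Positive characteristic}\label{se:positive}

By (F1), we must show that $\alpha_{\nu\lambda}=0$ whenever $\lambda$ is $0$-increasing and $\nu\neq\lambda$. We use the invariance of adjustment matrices under the Mullineux map, a familiar tool in blocks of small weight; see for instance \cite{Fa}. The next lemma handles partitions that are not $e$-regular.

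\begin{lemma}\label{le:Steinberg}
Let $\lambda$ and $\nu$ be obtained from $e$-regular partitions $\lambda^\circ$ and $\nu^\circ$ by adding $ke$ and $le$ parts equal to $1$, respectively. If $\alpha_{\nu\lambda}\neq0$, then $l\leq k$. If also $l=k$, then $\alpha_{\nu^\circ\lambda^\circ}\neq0$.
\end{lemma}

\begin{proof}
By (F1) and (F4),
\[
\ch L_{\C}((\nu^\circ)')=\sum_{\kappa\ e\text{-regular}}\ch L_{\F}(\kappa')\cdot\phi_\kappa(x_1^e,\dots,x_N^e),
\]
where each $\phi_\kappa$ is zero or a symmetric polynomial of degree $(|\nu^\circ|-|\kappa|)/e$. Multiply this by $\chi^{\C}_{(l)}(x_1^e,\dots,x_N^e)$ and apply (F4) over both fields. It follows that $\alpha_{\nu\lambda}$ is the coefficient of $\chi^{\F}_{(k)}$ in $\phi_{\lambda^\circ}\chi^{\C}_{(l)}$. If it is non-zero, then $\phi_{\lambda^\circ}$ is a non-zero polynomial of degree $k-l$, so $l\leq k$. If $l=k$, then $\phi_{\lambda^\circ}$ is the constant $\alpha_{\nu^\circ\lambda^\circ}$.
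\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
We prove that $T(\lambda)=G_1(\lambda)$ for all $0$-increasing $\lambda$, by induction on $n=|\lambda|$. Assume this for all smaller sizes. We first prove the following claim for every $0$-increasing $\lambda$ of size $n$.
\begin{quote}
$(*)$ If $\alpha_{\nu\lambda}\neq0$ and $\nu\neq\lambda$, then $\nu$ is $0$-increasing, $z(\nu)\leq z(\lambda)$ entrywise, and $z(\nu)\neq z(\lambda)$.
\end{quote}
We use a second induction, on the sum of the entries of $z(\lambda)$. If $\lambda=(1^n)$, then $T(\lambda)=G_1(\lambda)=(1^n)$. Otherwise, let $\B$ be the block of $\lambda$ and take a frame of least size that frames $(\B,z(\lambda))$. Its size is positive, and $a\geq1$ by Proposition~\ref{pr:recursion}(i). By Lemma~\ref{le:M} and Propositions~\ref{pr:recursion}(ii) and~\ref{pr:canonical}, there is a $0$-increasing $\lambda^-$ of size $n-a$ such that, at $v=1$,
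\[
F_i^{(a)}G_1(\lambda^-)=G_1(\lambda)+\sum_s\binom{\delta}{s}G_1(\lambda^{(s)}).
\]
Here $s$ runs over some positive integers, each $\lambda^{(s)}$ is $0$-increasing, and $z(\lambda^{(s)})$ is obtained from $z(\lambda)$ by replacing $s$ entries $j+1$ by $j$.

By the first induction, $G_1(\lambda^-)=T(\lambda^-)$. So, by (F2), the displayed vector is a sum of vectors $T(\kappa)$. By (F1), each such $\kappa$ is $\lambda$ or some $\lambda^{(s)}$. By $(*)$ for $\lambda^{(s)}$, the vector $G_1(\lambda)$ does not occur in $T(\lambda^{(s)})$. So $T(\lambda)$ is one of the summands. Hence only $G_1(\lambda)$ and the $G_1(\lambda^{(s)})$ can occur in $T(\lambda)$, which proves $(*)$.

Now suppose that $\alpha_{\nu\lambda}\neq0$ with $\nu\neq\lambda$. Let $k$ and $l$ be the numbers of zeros in $z(\lambda)$ and $z(\nu)$. We have $l\geq k$ by $(*)$, and $l\leq k$ by Lemmas~\ref{le:singular} and~\ref{le:Steinberg}. So $l=k$ and $\alpha_{\nu^\circ\lambda^\circ}\neq0$. If $k>0$, the first induction gives $\nu^\circ=\lambda^\circ$. Then $\nu=\lambda$, a contradiction.

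Hence $k=0$. Thus $\lambda$ is $e$-regular, and so is every $\nu$ with $\alpha_{\nu\lambda}\neq0$. Conjugate all partitions in $T(\lambda)=\sum_\nu\alpha_{\nu\lambda}G_1(\nu)$ and apply (F3) over $\F$ and over $\C$. This gives $\alpha_{m_e(\nu)m_e(\lambda)}=\alpha_{\nu\lambda}\neq0$. By Corollary~\ref{co:Mullineux}, $m_e(\lambda)$ is $0$-increasing, so $(*)$ applies to it and yields $z(\nu)^*\leq z(\lambda)^*$. This says that $z(\nu)\geq z(\lambda)$, which contradicts $(*)$ for $\lambda$.
\end{proof}

\section{Balanced partitions}\label{se:balanced}

Fix $d>1$. For a $d$-balanced partition $\lambda$, let $Z(\lambda)$ be the set of $z(\lambda)$-admissible partitions in its block. All labels are divisible by $d$, so two distinct labels differ by at least $2$. Admissibility therefore forces moves at the same position to have the same label. A hook then contributes $0$ or $1$ to $n(\mu,z(\lambda))$, according as its arm length is congruent to $0$ or $-1$ modulo $d$. By Theorem~\ref{th:main}(i),
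\begin{equation}\label{eq:balanced}
G(\lambda)=\sum_{\mu\in Z(\lambda)}v^{n_d(\mu)}\mu .
\end{equation}
It remains to identify $Z(\lambda)$.

\begin{lemma}\label{le:same matrix}
Every $\mu\in Z(\lambda)$ has $\mathcal R_d(\mu)=\mathcal R_d(\lambda)$.
\end{lemma}

\begin{proof}
Take a frame $\theta$ for $(\lambda,z(\lambda))$. By Proposition~\ref{pr:compare}, it also frames $(\mu,z(\lambda))$. Put $\Delta=\Psi_\mu-\Psi_\lambda$. If $d\nmid\zeta(p)$, then by \eqref{eq:framed} both $\Psi_\mu(p)$ and $\Psi_\lambda(p)$ equal the number of labels less than $\zeta(p)$. So $\Delta(p)\neq0$ implies $\theta(p)\equiv\theta(p-e)\pmod d$.

Let $K_{x,y}$ count the nodes with column number congruent to $x$ modulo $d$ and content congruent to $y$ modulo $e$. Where $h_\mu(p)\neq h_\lambda(p)$, the two diagrams differ by the node of content $p+1$ in column $\theta(p)$. So, by \eqref{eq:Delta},
\[
K_{x,y}(\mu)-K_{x,y}(\lambda)=\sum_{\substack{p\equiv y-1\ (\mathrm{mod}\ e)\\ \theta(p)\equiv x\ (\mathrm{mod}\ d)}}\big(\Delta(p+e)-\Delta(p)\big).
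\]
By the first paragraph, each non-zero value of $\Delta$ occurs in this sum either with both signs or not at all. So the sum is zero. Finally, $(\mathcal R_d)_{x,y}=K_{x,y}-K_{x+1,y+1}$ for $1\leq x\leq d-1$.
\end{proof}

For the converse we need a form of the recursion that stays among $d$-balanced partitions. The \textit{colour} of a mixed level is the emptiness of its bead modulo $d$.

\begin{lemma}\label{le:step}
Let $\lambda$ be $d$-balanced and not of the form $(1^n)$. Then there are a residue $i$, an integer $c\geq1$ and a $d$-balanced partition $\lambda^-$ such that $G(\lambda)=F_i^{(c)}G(\lambda^-)$. Moreover, some $\nu\in Z(\lambda^-)$ is obtained from $\lambda$ by flipping $c$ levels of type $R$, none of which has the colour of a level of type $A$ in $\lambda$.
\end{lemma}

\begin{proof}
Let $\B$ be the block of $\lambda$, take a frame of least size that frames $(\B,z(\lambda))$, and use the notation of Section~\ref{se:canonical}. Then $a\geq1$. Also $r_j(\lambda)=0$ by Lemma~\ref{le:weight}, so $\ell(\lambda)=a$.

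Call level $t$ \textit{open} if $t\leq0$ and $d$ divides $\zeta(u_t-2)$ or $\zeta(u_t)$, and \textit{closed} otherwise. For $t=\tau$ these two numbers are $j$ and $j+1$. For the other $t\leq0$ they are equal. By \eqref{eq:framed}, no partition in $Z(\lambda)$ has an active position in a closed level.

Let the first gaps of the $e$-core of $\lambda$ on runners $i-1$ and $i$ lie in levels $k$ and $l$, respectively. Let $t$ be closed and $\mu\in Z(\lambda)$. If $t\leq k$, then runner $i-1$ of $\mu$ has no gap before level $t$. If $t\geq k$, then it has no bead from level $t$ on. The same holds for runner $i$, with $l$ in place of $k$. In particular, a closed level $t$ with $l<t<k$ would leave $\lambda$ with no level of type $R$, contrary to $\ell(\lambda)\geq1$. Two cases remain.

\smallskip
\textit{Case 1: some closed level $t$ satisfies $k<t<l$.} Then every $\mu\in Z(\lambda)$ has no level of type $A$ and exactly $c=l-k$ levels of type $R$. Let $\nu=\lambda^-$ be obtained from $\lambda$ by flipping all of them. The vector $E_i^{(c)}G(\lambda)$ is bar-invariant and lies in $\lambda^-+v\mathcal L$, so it equals $G(\lambda^-)$. Applying $F_i^{(c)}$ returns $G(\lambda)$.

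Neither $\lambda$ nor $\lambda^-$ has a hook joining two mixed levels. A hook joining a mixed level to a full or empty one has arm length equal to the difference of the values $h(u_t)$ at its two levels, and flipping does not change these values. All other hooks are unaffected. So $\lambda^-$ is $d$-balanced.

\smallskip
\textit{Case 2: no closed level lies strictly between $k$ and $l$.} Then, for each closed level $t$, either all levels of $\lambda$ before $t$ are full or all levels from $t$ on are empty. So flipping never creates an active position in a closed level. Also, if $t<t'$ are mixed levels of $\lambda$, then the levels $t+1,\dots,t'$ are open.

Put $s=\delta$ if $d\mid j+1$, and $s=0$ otherwise. Put $c=a+s$ and apply Proposition~\ref{pr:recursion}(ii) to $M-s\mathbf e_j$. Use the notation of Lemma~\ref{le:M}, with $N_{-1}=0$ and $N_e=w$. If $d\mid j+1$, then $j$ is not a label, so $N_{j-1}=N_j$ and $W(\B,M-s'\mathbf e_j)=0$ for all $s'>0$. Otherwise $j+1$ is not a label, so $N_j=N_{j+1}$ and $W(\B,M+s'\mathbf e_j)=0$ for all $s'>0$. In both situations only one term survives, and we get $G(\lambda)=F_i^{(c)}G(\lambda^-)$ for some $0$-increasing $\lambda^-$.

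Let $\nu$ be a term of $G(\lambda^-)$ that contributes to the coefficient of $\lambda$. It is obtained from $\lambda$ by flipping all late levels of type $R$ and $s$ early ones. We claim that all its labels, which are the entries of $z(\lambda^-)$, are divisible by $d$. Away from runners $i-1$ and $i$ they are labels of $\lambda$. On these two runners, moves occur only in open levels, and in a level $t\neq\tau$ they have label $\zeta(u_t)$. In level $\tau$, a move at $u_\tau-1$ has label $j$ and a move at $u_\tau$ has label $j+1$.
\begin{itemize}
\item Suppose that $d\mid j+1$. Then $q_j$ is not active for $\lambda$, since a move there would have label $j$. So $\min(X_j,Y_j)=0$ and $s=X_j$. All early levels of type $R$ are therefore flipped, and $u_\tau-1$ is not active for $\nu$.
\item Suppose that $d\nmid j+1$. Then $u_\tau$ is not active for $\lambda$. Since $\lambda$ has a late level of type $R$, it has no gap on runner $i$ before level $\tau$. As $s=0$, the same holds for $\nu$, so $u_\tau$ is not active for $\nu$. If $u_\tau-1$ is active for $\nu$, then level $\tau$ is open and so $d\mid j$.
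\end{itemize}
This proves the claim, so $\lambda^-$ is $d$-balanced.

Finally, let $t$ be a flipped level and $t'$ be a level of type $A$ in $\lambda$. Their colours are $\theta(u_t)$ and $\theta(u_{t'})-1$. The difference $|\theta(u_t)-\theta(u_{t'})|$ is the sum of $\zeta(u_{t''})$ over $\min(t,t')<t''\leq\max(t,t')$, and all these levels $t''$ are open. So each term is divisible by $d$, unless $t''=\tau$ and $d\nmid j+1$. But if $d\nmid j+1$, then $t,t'\geq\tau$, so $t''=\tau$ does not occur. Hence the two colours differ by $1$ modulo $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:balanced}]
Let $\mathcal S(\lambda)$ be the set of partitions in the block of $\lambda$ with the same $d$-runner matrix as $\lambda$. By \cite[Proposition~1.6]{Tu}, a partition with no hook of arm length congruent to $-1$ modulo $d$ belongs to the set $\mathcal E_{\mathcal R}(\gamma)$ defined by its own core and runner matrix. So $\mathcal S(\lambda)=\mathcal E_{\mathcal R}(\gamma)$. By \eqref{eq:balanced}, Lemma~\ref{le:same matrix} and Theorem~\ref{th:main}(ii), it suffices to prove that $\mathcal S(\lambda)\subseteq Z(\lambda)$. We use induction on $|\lambda|$.

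If $\lambda=(1^n)$, then every $\mu\in\mathcal S(\lambda)$ has size $n$ and has $n$ parts congruent to $1$ modulo $d$, so $\mu=\lambda$.

Otherwise, take $i$, $c$, $\lambda^-$ and $\nu$ as in Lemma~\ref{le:step}, and let $c_x$ be the number of flipped levels of colour $x$. For any partition $\mu$, let $\rho_x(\mu)$ be the number of its levels of type $R$ and colour $x$, minus the number of its levels of type $A$ and colour $x$. For $x\not\equiv0$ we have
\[
\rho_x(\mu)=\mathcal R_d(\mu)_{x,i}-\mathcal R_d(\mu)_{x,i-1},
\]
and $\sum_x\rho_x(\mu)$ depends only on the $e$-core. So each $\rho_x$ is constant on $\mathcal S(\lambda)$. By Lemma~\ref{le:step}, $\rho_x(\lambda)\geq c_x$ whenever $c_x>0$.

Now let $\mu\in\mathcal S(\lambda)$. For each $x$ we can flip $c_x$ levels of $\mu$ of type $R$ and colour $x$. The effect of a flip on the block and on the $d$-runner matrix depends only on its colour. So the resulting partition $\mu^-$ has the same block and $d$-runner matrix as $\nu$, and hence as $\lambda^-$, by Lemma~\ref{le:same matrix}. By induction, $\mu^-\in Z(\lambda^-)$. All coefficients in \eqref{eq:F} and \eqref{eq:balanced} are powers of $v$, so there is no cancellation, and $\mu$ occurs in $F_i^{(c)}G(\lambda^-)=G(\lambda)$. Thus $\mu\in Z(\lambda)$.
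\end{proof}

\end{document}
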